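# An elementary proof of Ozawa's theorem on exact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozawa proved that, for a discrete group, exactness of the reduced C\*-algebra, property A, and nuclearity of the uniform Roe algebra are equivalent. We give a short proof directly from the tensor product definitions. The difficult implication uses one negative part, one diagonal rescaling, and the Hahn–Banach theorem for real vector spaces. The proof needs neither Kirchberg's nuclear embeddability theorem nor any result on completely positive or completely bounded maps.

## 1. Introduction

Let $G$ be a discrete group, not necessarily countable. Write $\ell_2=\ell_2(G)$ and $\lambda_g\delta_t=\delta_{gt}$, and let $\ell_\infty=\ell_\infty(G)$ act diagonally on $\ell_2$. Put
$$A=C^*_\lambda(G),\qquad R_0=\operatorname{span}\{\lambda_gf: g\in G,\ f\in\ell_\infty\},\qquad R=\overline{R_0}=UC^*(G).$$
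The symbols $\odot$ and $\otimes$ denote the algebraic and minimal tensor products. A C\*-algebra $C$ is *exact* if
$$\ker\big(C\otimes B\to C\otimes(B/J)\big)=C\otimes J$$
for every C\*-algebra $B$ and closed ideal $J\subset B$. It is *nuclear* if the minimal and maximal norms agree on $C\odot B$ for every $B$.

**Theorem** (Ozawa [Oz, Theorem 3]). *The following are equivalent.*

(i) *$C^*_\lambda(G)$ is exact.*

(ii) *For every finite $E\subset G$ and $\varepsilon>0$, there are a finite set $F'\subset G$ and a positive definite kernel $u\colon G\times G\to\mathbb C$ such that*
$$u(s,t)=0\ \text{ if } st^{-1}\notin F',\qquad |1-u(s,t)|<\varepsilon\ \text{ if } st^{-1}\in E.$$

(iii) *$UC^*(G)$ is nuclear.*

Condition (ii) is Yu's property A. Condition (iii) is the form in which [Oz] expresses amenability of the action of $G$ on $\beta G$.

### Previous proofs

The difficult implication is (i)⇒(ii). I know of two routes to it.

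The standard route is Ozawa's, inspired by Guentner and Kaminker [GK] and streamlined in [BO, Theorem 5.1.6]. It starts from Kirchberg's theorem that exact C\*-algebras are nuclearly embeddable [Ki]. The completely positive approximations supplied by that theorem are modified to depend on finitely many matrix coefficients, and the kernel is read off from them.

This last part is short, but most of the work lies in Kirchberg's theorem. Its textbook proof [BO, §3.9] first shows that certain compressions of finite-dimensional operator systems are almost completely isometric. It then replaces their inverses by completely positive maps, using the structure and extension theorems for completely bounded and completely positive maps.

The second route uses ghost operators. It was taken, in more general settings, by Brodzki, Cave and Li [BCL], who start from exactness of the reduced crossed product functor, and by Nishikawa [Ni]. Both use the Roe–Willett theorem that a bounded geometry space without property A has a noncompact ghost [RW]. That theorem rests on Sako's theorem that operator norm localization implies property A [Sa]. Sako's proof again perturbs a completely bounded map to a completely positive one.

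### What is new

The contribution is a proof of (i)⇒(ii) in two short steps about real symmetric matrices.

1. Exactness forces a locally positive band matrix with bounded entries to be almost positive.
2. After a diagonal rescaling, this is the inequality that the Hahn–Banach theorem needs to produce $u$.

These steps replace the entire standard argument, including Kirchberg's theorem and the theory behind it. No approximating maps on $A$ are constructed. The kernel is the Hahn–Banach functional itself.

Several ingredients are familiar. Testing exactness on a product modulo null families goes back to Kirchberg; see also [Pi]. Formula (1) below is Fell's absorption principle. The lemma in Step 1 is an order version of operator norm localization [CTWY], and its use of functional calculus parallels [RW]. Duality between locally positive matrices and positive matrices with prescribed zeros is familiar from matrix completion [PPS].

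Section 3 proves the two easier implications by standard arguments (compare [AD] and [BO]), for which I claim no novelty. Apart from Hahn–Banach and basic C\*-algebra theory, the only fact used is that $\ell_\infty\odot B$ has a unique C\*-norm, because $\ell_\infty$ is commutative. This fact enters only in (ii)⇒(iii), as it does in [Oz].

### Notation

We identify an operator $a$ on $\ell_2$ with its matrix $a(s,t)=\langle a\delta_t,\delta_s\rangle$, and write $a\circ b$ for the entrywise product. For $E\subset G$, let
$$T_E=\{(s,t):st^{-1}\in E\}.$$
The matrix of $\lambda_g$ is the indicator function of $T_{\{g\}}$. A matrix supported in $T_{\{g\}}$ has norm $\sup_{s,t}|a(s,t)|$. Thus $R_0$ consists of the matrices with bounded entries that are supported in $T_E$ for some finite $E$. The negative part of a self-adjoint element $x$ is denoted by $x_-$.

## 2. Proof of (i)⇒(ii)

Assume that $A$ is exact. Fix $\varepsilon>0$ and a finite set $E\subset G$. By enlarging $E$, we may assume that $e\in E=E^{-1}$.

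Let $V$ be the real vector space of real symmetric $G\times G$ matrices with finitely many nonzero entries. Let $V_E$ be the subspace of those supported in $T_E$. For finite $F\subset G$, call $a\in V$ **$F$-positive** if
$$[a(sr,tr)]_{s,t\in F}\ \text{ is positive semidefinite for every } r\in G.$$
The $F$-positive matrices form a convex cone containing all positive semidefinite elements of $V$.

### Step 1. Locally positive matrices are almost positive

**Lemma.** *There is a finite $F\subset G$ such that every $F$-positive $a\in V_E$ with entries in $[-1,1]$ satisfies $a\ge-\varepsilon1$ as an operator on $\ell_2$.*

*Proof.* Otherwise, choose a counterexample $a_F$ for every finite $F$, so that $\|(a_F)_-\|>\varepsilon$. Let $B=\prod_F\mathbb B(\ell_2)$. Let $J\subset B$ be the ideal of families that tend to $0$ in norm along the directed set of finite subsets of $G$. Put
$$b_g=(\lambda_g\circ a_F)_F\in B,\qquad x=\sum_{g\in E}\lambda_g\otimes b_g\in A\otimes B.$$
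Here $\|b_g\|\le1$, and $b_g=0$ for $g\notin E$. The $F$-th coordinate $x_F$ of $x$ acts on $\ell_2\otimes\ell_2$ by
$$x_F(\delta_t\otimes\delta_{tr})=\sum_{s}a_F(sr,tr)\,\delta_s\otimes\delta_{sr}\qquad(t,r\in G).\tag{1}$$
So $x_F$ is unitarily equivalent to a direct sum of copies of $a_F$, one for each $r$. In particular, $x$ is self-adjoint.

Let $K\subset G$ be finite. By (1), the compression of $x_F$ to $\ell_2(K)\otimes\ell_2$ is $\bigoplus_r[a_F(sr,tr)]_{s,t\in K}$, which is positive whenever $F\supset K$. These compressions are the coordinates of $[b_{st^{-1}}]_{s,t\in K}\in M_K(B)$. The coordinates with $F\not\supset K$ can be discarded modulo $J$, so this matrix has positive image in $M_K(B/J)$.

Thus the image of $x$ in $A\otimes(B/J)$ has positive compression to every finite $K$, and is therefore positive. Hence $x_-$ maps to $0$, and exactness gives $x_-\in A\otimes J$. The coordinates of any element of $A\otimes J$ tend to $0$ in norm. It follows that
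$$\|(a_F)_-\|=\|(x_F)_-\|=\|(x_-)_F\|\longrightarrow0,$$
a contradiction. ∎

### Step 2. Rescaling and Hahn–Banach

Fix $F$ as in the lemma. Define a sublinear functional on $V_E$ by
$$q(d)=\sum_{s,t}d(s,t)+\varepsilon\sum_{s,t}|d(s,t)|.$$
We claim that
$$q(d)\ge0\quad\text{for every $F$-positive } d\in V_E.\tag{2}$$
Given such a $d$, put
$$\xi(s)=\Big(\sum_t|d(s,t)|\Big)^{1/2},\qquad a(s,t)=\frac{d(s,t)}{\xi(s)\xi(t)}\qquad(0/0:=0).$$
Then $a\in V_E$ is $F$-positive, since $a=DdD$ for a real diagonal matrix $D$. Its entries lie in $[-1,1]$, since $|d(s,t)|\le\min\{\xi(s)^2,\xi(t)^2\}$. The lemma gives $q(d)=\langle a\xi,\xi\rangle+\varepsilon\|\xi\|^2\ge0$, which proves (2).

For $c\in V$, define
$$p(c)=\inf\{q(d): d\in V_E,\ d-c\text{ is $F$-positive}\}.$$
An admissible $d$ exists: take a large multiple of the diagonal projection onto a finite set carrying $c$. If $d$ is admissible for $c$ and $d'$ is admissible for $-c$, then $q(d)+q(d')\ge q(d+d')\ge0$ by (2). Hence $p(c)$ is finite. Moreover, $p$ is sublinear, because $q$ is sublinear and the $F$-positive matrices form a convex cone.

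By Hahn–Banach, there is a linear functional $\varphi\le p$ on $V$. We have $p\le q$ on $V_E$, and $p(-c)\le q(0)=0$ when $c$ is $F$-positive. Therefore
$$\varphi\le q\ \text{ on }V_E,\qquad \varphi\ge0\ \text{ on $F$-positive matrices}.$$
Let $c_{st}=(e_{st}+e_{ts})/2$, where the $e_{st}$ are the matrix units, and set
$$u(s,t)=\varphi(c_{st}).$$
This real symmetric kernel has the three required properties.

* For finitely supported $\eta\colon G\to\mathbb R$, we have $\sum_{s,t}u(s,t)\eta(s)\eta(t)=\varphi\big([\eta(s)\eta(t)]_{s,t}\big)\ge0$. So $u$ is positive definite.
* If $st^{-1}\notin FF^{-1}$, then no set $Fr$ contains both $s$ and $t$. So both $c_{st}$ and $-c_{st}$ are $F$-positive, and $u(s,t)=0$.
* If $st^{-1}\in E$, then $\pm u(s,t)\le q(\pm c_{st})=\pm1+\varepsilon$. So $|1-u(s,t)|\le\varepsilon$.

Since $\varepsilon$ was arbitrary, (ii) holds, with $F'=FF^{-1}$. ∎

## 3. The remaining implications

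### (ii)⇒(iii)

Let $B$ be a C\*-algebra. By density, it suffices to prove $\|z\|_{\max}\le\|z\|_{\min}$ for $z\in R_0\odot B$. Write $z=\sum_ja_j\otimes b_j$ with $a_j$ supported in $T_{\{g_j\}}$, and identify $z$ with the $B$-valued matrix $z(s,t)=\sum_ja_j(s,t)b_j$. Let $E$ consist of $e$ and the $g_j$, and let $0<\varepsilon<1$.

Take $u$ from (ii) for $E$ and $\varepsilon/2$. Its entries are bounded, because $|u(s,t)|^2\le u(s,s)u(t,t)$. So $u$ is a positive element of $R$. Approximating $u^{1/2}$ in norm, we find
$$v=\sum_{g\in K}\lambda_g^*f_g\qquad(K\text{ finite},\ f_g\in\ell_\infty)$$
such that $w=v^*v$ satisfies $|1-w(s,t)|\le\varepsilon$ on $T_E$. Consequently
$$\|z-w\circ z\|_{\max}\le\varepsilon\sum_j\|a_j\|\,\|b_j\|.\tag{3}$$

For $g,h\in K$, define $z_{g,h}\in\ell_\infty\odot B$ by $z_{g,h}(r)=z(gr,hr)$. Let $R$ act by multipliers on $R\otimes_{\max}B$. Comparing entries gives $\lambda_gz_{g,h}\lambda_h^*=(\lambda_g\lambda_h^*)\circ z$. Since $w=\sum_{g,h}f_g^*\lambda_g\lambda_h^*f_h$ and the $f_g$ are diagonal,
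$$w\circ z=\sum_{g,h\in K}f_g^*\lambda_g\,z_{g,h}\,\lambda_h^*f_h=Y^*ZY,\tag{4}$$
where $Z=[z_{g,h}]_{g,h\in K}$ and $Y$ is the column $(\lambda_h^*f_h)_{h\in K}$.

The operator $Y^*Y=\sum_gf_g^*f_g$ is the diagonal part of $w$, so $\|Y\|^2\le1+\varepsilon$. The only C\*-norm on $\ell_\infty\odot B$ is the supremum norm. Hence, in $M_K(R\otimes_{\max}B)$,
$$\|Z\|=\sup_{r\in G}\big\|[z(gr,hr)]_{g,h\in K}\big\|\le\|z\|_{\min},$$
because each matrix in the supremum is a compression of $z$. Now (3) and (4) give
$$\|z\|_{\max}\le(1+\varepsilon)\|z\|_{\min}+\varepsilon\sum_j\|a_j\|\,\|b_j\|.$$
Let $\varepsilon\to0$. ∎

### (iii)⇒(i)

Let $J$ be a closed ideal in $B$. The natural surjections
$$R\otimes_{\max}(B/J)\longrightarrow(R\otimes B)/(R\otimes J)\longrightarrow R\otimes(B/J)$$
have injective composite by (iii), so the second is injective. Thus any $x\in A\otimes B$ that vanishes in $A\otimes(B/J)$ lies in $R\otimes J$. If $(e_i)$ is an approximate unit of $J$, then $x=\lim_ix(1\otimes e_i)\in A\otimes J$. So $A$ is exact, and the theorem is proved. ∎

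## 4. A by-product: Sako's theorem

Step 2 makes no real use of the group structure. It therefore also removes completely positive maps from the proof that operator norm localization implies property A.

Let $X$ be a metric space of bounded geometry with operator norm localization, in the following form (see [Sa, Proposition 3.1]). For all $\rho>0$ and $0<\kappa<1$, there is $S$ such that every operator $b$ on $\ell_2(X)$ of propagation at most $\rho$ has a compression of norm at least $\kappa\|b\|$ to some set of diameter at most $S$.

Given $\rho$ and $\varepsilon$, let $N$ bound the sizes of the $\rho$-balls. Take $\kappa=N/(N+\varepsilon)$ and the corresponding $S$. Suppose that $a$ is real symmetric, has propagation at most $\rho$ and entries in $[-1,1]$, and is positive on every set of diameter at most $S$. Then $\|a\|\le N$, so $b=N1-a$ is positive, and its compressions to these sets have norm at most $N$. Hence $\|b\|\le N+\varepsilon$, that is, $a\ge-\varepsilon1$.

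This is the conclusion of the lemma. Apply Step 2 with $\{(s,t):\operatorname{dist}(s,t)\le\rho\}$ in place of $T_E$, and with the sets of diameter at most $S$ in place of the sets $Fr$. It yields a positive definite kernel that vanishes at distances greater than $S$ and is within $\varepsilon$ of $1$ at distances at most $\rho$. Thus $X$ has property A.
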